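\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\quot}{/\!\!/}

\title{Complex Gelfand pairs and spherical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a connected reductive subgroup of a complex semisimple group $G$, of finite index in its normalizer. Assuming that $(G,H)$ has no symmetric factor, we determine exactly when every irreducible representation of the real Lie group $G$ has at most one $H$-invariant functional. This happens if and only if $G/H$ is spherical, its spherical system is wavefront, and $(\mathsf G_2,\SL_3)$ is not a factor. In these cases multiplicity one holds for all characters of $H$, with no continuity assumption on the functionals. In all other spherical cases it fails for a unitary representation. As a consequence, the classification of indecomposable complex Gelfand pairs of this kind is reduced to van Dijk's conjecture on symmetric pairs.
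\end{abstract}

\maketitle

\section{Introduction}

A reductive subgroup $H$ of a complex reductive group $G$ is spherical exactly when every simple algebraic $G$-module has at most one $H$-invariant functional (\cite{VK}). Such subgroups are known (\cite{Kr,Mi,Br,Ya}), and so are their spherical systems in the sense of Luna (\cite{Lu01,BP14,BP15}). One may ask for the same uniqueness in all irreducible representations of $G$ as a real Lie group; the pair $(G,H)$ is then called a {\em Gelfand pair}. It is natural to ask which spherical systems have this stronger property.

For symmetric pairs, a conjecture of van Dijk predicts that the property always holds (see \cite{vD,AG09b}). The best known non-symmetric examples are the Gan--Gross--Prasad pairs, by theorems of Aizenbud--Gourevitch and Sun--Zhu (\cite{AG09a,SZ}). Further pairs of the same kind are studied by Wan and Zhang for tempered representations (\cite{WZ}), and in the recent preprints \cite{Ge1,Ge2}. For multiplicities of Harish-Chandra modules see \cite{Pre}. All these examples are {\em wavefront} in the sense of Sakellaridis and Venkatesh (\cite{SV}).

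Here we settle the question for all pairs without symmetric factors such that $H$ is connected and of finite index in its normalizer (Theorem~\ref{thm:main}). The indecomposable Gelfand pairs among them form four infinite series and two isolated cases, listed in Table~\ref{t:yes}. The wavefront condition turns out to be necessary. It is also sufficient, with a single exception: the six-dimensional sphere $\mathsf G_2/\SL_3$. We do not prove van Dijk's conjecture, so the symmetric pairs remain outside our classification.

The positive half is the subject of \S\S\ref{s:criterion}--\ref{s:one}. We apply the argument of Gelfand and Kazhdan (\cite{GK}) to the distributions supported on a maximal compact subgroup. After passing to symbols, multiplicity one follows if a certain involution acts trivially on the Hamiltonian reduction of $T^*G$ by $H\times H$, taken with its scheme structure. We verify this condition uniformly when all simple roots are spherical roots, and by classical invariant theory in the other cases.

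The negative half occupies \S\S\ref{s:two}--\ref{s:G2}. We give a condition on the spherical system that produces two invariant functionals on an irreducible unitary degenerate principal series. It applies to all remaining pairs except for one series and for $(\mathsf G_2,\SL_3)$. The series is treated with Knop's Harish-Chandra isomorphism. The last pair is treated with triality, using the covering of nilpotent orbits studied by Brylinski and Kostant (\cite{BK}).

\section{Definitions}

In what follows $G$ is a connected reductive complex algebraic group, $B$ a Borel subgroup, $S$ the set of simple roots, numbered as in Bourbaki, and $W$ the Weyl group. We denote by $H$ a connected reductive subgroup, by $H'$ its derived group, and by $\h^\perp\subseteq\g^*$ the annihilator of its Lie algebra. For $I\subseteq S$, let $P_I\supseteq B$ be the corresponding parabolic subgroup and $\rho^I$ the half-sum of the roots of its unipotent radical. For $z\in\C$ we put $|z|=z\bar z$.

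\subsection{Gelfand pairs}
By a {\em representation} we mean a Casselman--Wallach representation of the real Lie group $G$. Let $K\subset G$ be a maximal compact subgroup such that $K\cap H$ is maximal compact in $H$, and let $\pi_K$ be the Harish-Chandra module of a representation $\pi$.

\begin{definition}
The pair $(G,H)$ is a {\em Gelfand pair} if $\dim\Hom_H(\pi,\C)\leq1$ for every irreducible representation $\pi$.
\end{definition}

For a continuous character $\chi$ of $H$, let $m(\pi,\chi)$ be the dimension of the space of all linear forms on $\pi_K$ that transform by $\chi$ under the real Lie algebra of $H$. Since $\pi_K$ is dense in $\pi$, we have
\[
\dim\Hom_H(\pi,\chi)\leq m(\pi,\chi).
\]
We write $m(\pi)$ if $\chi$ is trivial.

Characters can be absorbed into the group. Set $\widehat G=G\times H/H'$, and let $\widehat H$ be the diagonal copy of $H$ in it. Then $m(\pi,\chi)$ equals $m(\pi\boxtimes\chi^{-1})$ computed for the pair $(\widehat G,\widehat H)$.

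\subsection{Spherical systems}\label{s:sph}
Suppose that $X=G/H$ is spherical. Let $\Lambda$ be the lattice of weights of $B$-eigenvectors in $\C(X)$. The {\em colors} are the $B$-stable prime divisors of $X$. A simple root $\alpha$ {\em moves} a color if the color is not stable under $P_{\{\alpha\}}$, and $S^p$ is the set of simple roots moving no color. The group $P_{S^p}$ is the stabilizer of the open $B$-orbit.

The $G$-invariant valuations of $\C(X)$ form a cone in $\Hom(\Lambda,\Q)$, defined by the inequalities $\sigma\leq0$ for $\sigma$ in the set $\Sigma$ of {\em spherical roots}. These are non-negative combinations of simple roots, and only their rays will matter to us. The corresponding reflections generate the little Weyl group $W_X$. The spherical system is {\em wavefront} if the support of each spherical root contains a simple root lying in the support of no other spherical root.

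We use the following facts; see \cite{Lu01} for the first three.
\begin{itemize}
\item[(F1)] Let $\alpha\in S$ be proportional to no spherical root, and let $D$ be a color moved by $\alpha$. The order along $D$ of a $B$-eigenvector of weight $\lambda$ is $\langle\lambda,\alpha^\vee\rangle$. If $D$ is moved by a second simple root $\beta$, then $\beta\perp\alpha$ and $\alpha+\beta$ is proportional to a spherical root.
\item[(F2)] The set $\Sigma$ is empty if and only if $H$ contains a maximal unipotent subgroup of $G$.
\item[(F3)] If $H$ has finite index in its normalizer, then $\Q\Lambda=\Q\Sigma$. The varieties $G/H$ and $\widehat G/\widehat H$ have the same spherical roots up to multiples.
\item[(F4)] (\cite{Kn90}) We have $\h^\perp\quot H\cong\C\Lambda/W_X$, compatibly with the natural maps to $\g^*\quot G$.
\item[(F5)] (\cite{Kn94}) An element $u\in U(\g)^H$ acts on the $B$-eigenvectors of weight $\lambda$ in $\C[X]$ by a scalar $\gamma_u(\lambda+\rho^{S^p})$. The functions $\gamma_u$ are exactly the $W_X$-invariant polynomials on $\C\Lambda$.
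\end{itemize}
Comparing an invariant volume form on $X$ with a $B$-semiinvariant one on the open $B$-orbit, we also have the standard relation $\rho^{S^p}\in\Q\Lambda$.

\subsection{The classification}\label{s:list}
Let $G$ be semisimple and simply connected, and let $H$ be spherical and of finite index in its normalizer. By \cite{Kr,Mi,Br,Ya}, the pair $(G,H)$ is a product of indecomposable pairs. Each of them is either symmetric (we include here the case $H=G$), or isomorphic to a pair in Table~\ref{t:yes} or Table~\ref{t:no}.

In the tables $H$ is given up to isogeny, and $\Delta$ marks a factor embedded diagonally. The spherical systems of these pairs are computed in \cite{BP15}, and we will quote from there the data we need.

\begin{table}[ht]
\caption{The Gelfand pairs}\label{t:yes}
\begin{tabular}{rlll}
 & $G$ & $H$ & \\ \hline
1 & $\SL_n\times\SL_{n+1}$ & $\Delta\SL_n\times\Gm$ & $n\geq2$\\
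2 & $\Spin_n\times\Spin_{n+1}$ & $\Delta\Spin_n$ & $n\geq3$\\
3 & $\Sp_4\times\Sp_6$ & $\Delta\Sp_4\times\SL_2$ & \\
4 & $\SL_2\times\SL_n$ & $\Delta\SL_2\times\SL_{n-2}\times\Gm$ & $n\geq4$\\
5 & $\SL_2\times\Sp_{2n}$ & $\Delta\SL_2\times\Sp_{2n-2}$ & $n\geq2$\\
6 & $\Spin_7$ & $\mathsf G_2$ &
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The other non-symmetric pairs}\label{t:no}
\small
\begin{tabular}{rlll}
 & $G$ & $H$ & \\ \hline
7 & $\SL_{2n+1}$ & $\Sp_{2n}\times\Gm$ & $n\geq2$\\
8 & $\Spin_{2n+1}$ & $\GL_n$ & $n\geq3$\\
9 & $\Spin_8$ & $\mathsf G_2$ & \\
10 & $\Spin_9$ & $\Spin_7$ & \\
11 & $\Spin_{10}$ & $\Spin_7\times\Gm$ & \\
12 & $\Sp_{2m}$ & $\Sp_{2m-2}\times\Gm$ & $m\geq2$\\
13 & $\Sp_{2m}\times\SL_n$ & $\Sp_{2m-2}\times\Delta\SL_2\times\SL_{n-2}\times\Gm$ & $m\geq2$, $n\geq3$\\
14 & $\Sp_{2m}\times\Sp_{2n}\times\Sp_{2l}$ & $\Sp_{2m-2}\times\Sp_{2n-2}\times\Sp_{2l-2}\times\Delta\SL_2$ & $m\geq2$, $n,l\geq1$\\
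15 & $\Sp_{2m}\times\Sp_4\times\Sp_{2n}$ & $\Sp_{2m-2}\times\Delta\SL_2\times\Delta\SL_2\times\Sp_{2n-2}$ & $m\geq2$, $n\geq1$\\
16 & $\Sp_{2m}\times\Sp_4$ & $\Sp_{2m-4}\times\Delta\Sp_4$ & $m\geq4$\\
17 & $\Sp_{2m}\times\Sp_{2n}$ & $\Sp_{2m-2}\times\Delta\SL_2\times\Sp_{2n-2}$ & $m,n\geq2$\\
18 & $\mathsf G_2$ & $\SL_3$ &
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let $G$ be semisimple and simply connected, and let $H$ be a connected reductive subgroup of finite index in its normalizer. Suppose that $(G,H)$ has no symmetric direct factor. Then the following are equivalent:
\begin{enumerate}
\item $(G,H)$ is a Gelfand pair;
\item $m(\pi,\chi)\leq1$ for every irreducible representation $\pi$ and every character $\chi$ of $H$;
\item $H$ is spherical, and $\dim\Hom_H(\pi,\C)\leq1$ for every irreducible unitarizable $\pi$;
\item $H$ is spherical with wavefront spherical system, and $(\mathsf G_2,\SL_3)$ is not a factor of $(G,H)$;
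\item $(G,H)$ is a product of pairs from Table~\ref{t:yes}.
\end{enumerate}
\end{theorem}

The proof is completed in \S\ref{s:proof}.

\section{From the moment map to multiplicity one}\label{s:criterion}

\subsection{The symmetry condition}
In this section $H$ is spherical. By \cite{AV} there is an automorphism $c$ of $G$ with $c^2=1$ and $c(H)=H$, lying in the outer class of the Chevalley involution. We fix any such $c$; if $-1\in W$ it may be the identity. We choose $K$ stable under $c$.

Let $\iota$ be the anti-automorphism $g\mapsto c(g)^{-1}$. The group $H\times H$ acts on $T^*G=G\times\g^*$ by left and right translations, and the scheme-theoretic zero fiber of its moment map is
\[
Z=\{(g,\xi)\in G\times\h^\perp \;|\; g\xi\in\h^\perp\}.
\]
The cotangent lift of $\iota$ is $(g,\xi)\mapsto(c(g)^{-1},-c(g\xi))$. It induces an involution of the Poisson algebra
\[
\mathcal A(G,H)=\C[Z]^{H\times H}.
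\]
This algebra is also the Hamiltonian reduction of $\C[T^*X]$ by $H$, and that of $\C[T^*(X\times X)]$ by $G$. In the last description $\iota$ is induced by $(x_1,x_2)\mapsto(cx_2,cx_1)$. In particular, $\mathcal A(G,H)$ and $\iota$ depend only on the actions of $G$ and $c$ on $X$.

\begin{proposition}\label{prop:GK}
If $\iota$ acts trivially on $\mathcal A(G,H)$, then $m(\pi)\leq1$ for every irreducible representation $\pi$.
\end{proposition}

\begin{proof}
Let $R$ be the convolution algebra of the left and right $K$-finite distributions on $G$ supported on $K$ (see \cite[Chapter I]{KV}). Write $\h_\R$ for the real Lie algebra of $H$, and set
\[
\overline R=R/(\h_\R R+R\,\h_\R).
\]
We first show that $\iota$ is the identity on $\overline R$.

Filter $R$ by the order of derivatives transversal to $K$. The normal bundle of $K$ in $G$ is $iTK$, so $\gr R\cong\C[T^*G]$, compatibly with $K\times K$ and with $\iota$. Let $\eta\in\mathrm{Lie}(K\cap H)$. Left and right multiplication by $\eta$ preserve the filtration, and induce on $\gr R$ the infinitesimal translations. Left and right multiplication by $i\eta\in\h_\R$ raise the filtration by one. Up to non-zero constants, they induce multiplication by the corresponding components of the moment map. Hence $\gr\overline R$ is a quotient of the space of $H\times H$-coinvariants of $\C[Z]$, which is isomorphic to $\mathcal A(G,H)$. Thus $\iota$ is trivial on $\gr\overline R$, and being an involution it is trivial on $\overline R$.

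The rest is the argument of \cite{GK}. Suppose that $\ell$ is a non-zero $\h_\R$-invariant form on $\pi_K$, and let $\ell'$ be a non-zero such form on the contragredient $\pi_K^\vee$. By admissibility, each $r\in R$ defines vectors $r\ell'\in\pi_K$ and $\ell r\in\pi_K^\vee$. By irreducibility, all vectors arise in this way. The form $r\mapsto\ell(r\ell')$ factors through $\overline R$, so it is $\iota$-invariant. Applying this to a product $r_1r_2$ we get
\[
\langle\ell r_1,r_2\ell'\rangle=\langle\ell\,\iota(r_2),\iota(r_1)\ell'\rangle .
\]
Therefore $r\ell'=0$ if and only if $\ell\,\iota(r)=0$.

The kernel of the surjection $R\to\pi_K$, $r\mapsto r\ell'$, is thus independent of $\ell'$. By Schur's lemma $\ell'$ is unique up to a scalar. We have proved that $m(\pi)\neq0$ implies $m(\pi^\vee)\leq1$. Finally $\pi^\vee\cong\pi\circ c$ by \cite{Ad}, and $c(H)=H$, so $m(\pi^\vee)=m(\pi)$.
\end{proof}

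\begin{lemma}\label{lemma:fixed}
The involution $\iota$ is trivial on the Poisson subalgebra of $\mathcal A(G,H)$ generated by $\C[G]^{H\times H}$ and $\C[\g^*]^G$.
\end{lemma}

\begin{proof}
The map $-c$ preserves every semisimple coadjoint orbit, so $\iota$ fixes $\C[\g^*]^G$. Next, $\iota$ preserves the space of matrix coefficients of each simple $G$-module. Since $H$ is spherical, the $H\times H$-invariants of this space are either zero or spanned by a function with value $1$ at the unit element. That function is fixed. To conclude, recall that $\iota$ is a Poisson automorphism.
\end{proof}

\subsection{Pairs with full little Weyl group}
Put $N=\dim G/B$. We identify $\g^*$ with $\g$ by a $c$-invariant and $G$-invariant scalar product. The next lemma is well known.

\begin{lemma}\label{lemma:half}
For every adjoint orbit $O$ we have $2\dim(O\cap\h^\perp)\leq\dim O$.
\end{lemma}

\begin{proof}
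Consider the pairs $(\mathfrak b,\xi)$, where $\mathfrak b$ is a Borel subalgebra and $\xi\in O\cap\h^\perp\cap\mathfrak b$. For fixed $\mathfrak b$, the element $\xi$ lies in finitely many affine spaces parallel to $(\mathfrak b+\h)^\perp$. Their dimension is the codimension of the $H$-orbit of $\mathfrak b$ in $G/B$. There are finitely many such orbits, so the variety of pairs has dimension at most $N$. On the other hand its fiber over $\xi$ is a Springer fiber, of dimension $N-\frac12\dim O$.
\end{proof}

We now show that $Z$ is reduced by proving that it is a generically smooth complete intersection. This way of treating moment maps is familiar from the theory of quiver varieties, see e.g.\ \cite{GG}.

\begin{proposition}\label{prop:flat}
Suppose that $\dim H=N$ and $W_X=W$. Then $Z$ is reduced, and $\iota$ is trivial on $\mathcal A(G,H)$.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $G$. Since $\dim X=\dim B$, the lattice $\Lambda$ has rank $r$. By (F4) the map $\h^\perp\quot H\to\g\quot G$ is an isomorphism. The $H$-module $\h^\perp$ is orthogonal, so its general orbits are closed (\cite{Lu72}). Hence for a general regular semisimple orbit $O$, the intersection $O\cap\h^\perp$ is a single $H$-orbit. Its dimension is $\dim\h^\perp-r=\dim H$, so its points have finite stabilizers. Let $Z^0\subseteq Z$ be the open set of the $(g,\xi)$ with $\xi$ in such an orbit.

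The scheme $Z$ is defined by $N$ equations in the smooth variety $G\times\h^\perp$. All its components therefore have dimension at least $\dim G+r$. By Lemma~\ref{lemma:half}, the part of $Z$ where $\xi$ lies in a given adjoint orbit $O$ has dimension at most
\[
2\dim(O\cap\h^\perp)+\dim G-\dim O\leq\dim G.
\]
So all fibers of $Z\to\g\quot G$ have dimension at most $\dim G$. It follows that $Z$ is a complete intersection and that each of its components dominates $\g\quot G$. In particular $Z^0$ is dense.

The points of $Z^0$ have finite stabilizers in $H\times H$, so the moment map is smooth at these points. Being Cohen--Macaulay and generically reduced, $Z$ is reduced.

It remains to show that $\iota$ preserves the $H\times H$-orbit of each point $(g,\xi)\in Z^0$. The elements $g\xi$ and $-c(\xi)$ lie in $G\xi\cap\h^\perp=H\xi$. We may thus assume that $g\xi=\xi$, so that $g$ belongs to the maximal torus $G_\xi$. We may also choose $h\in H$ such that $c'=\mathrm{Ad}(h)\circ c$ sends $\xi$ to $-\xi$.

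The composition of $c'$ with a Chevalley involution inverting $G_\xi$ is an inner automorphism fixing $\xi$, hence it is trivial on $G_\xi$. So $c'(g)=g^{-1}$, and $\iota(g,\xi)$ is conjugate to $(c'(g)^{-1},-c'(\xi))=(g,\xi)$.
\end{proof}

\section{Pairs with multiplicity one}\label{s:one}

\subsection{Pairs whose spherical roots are the simple roots}
This section is devoted to the proof of the following statement.

\begin{proposition}\label{prop:yes}
For the pairs of Table~\ref{t:yes} we have $m(\pi,\chi)\leq1$ for all irreducible $\pi$ and all $\chi$.
\end{proposition}

By Proposition~\ref{prop:GK}, it suffices to show that $\iota$ is trivial on $\mathcal A(\widehat G,\widehat H)$.

In cases 1, 2, 3, and in case 4 with $n=4$, we have $\dim H=N$, and $\Sigma=S$ by \cite{BP15}. So Proposition~\ref{prop:flat} applies to $(\widehat G,\widehat H)$. We are left with case 4 for $n>4$, and with cases 5 and 6.

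\subsection{The series $\SL_2\times\SL_n$}
We deduce case 4 for all $n$ from the case $n=4$. Let $E=\C^2$ and $V=\C^n$. Then
\[
\widehat G/\widehat H=\{(i,j)\in\Hom(E,V)\times\Hom(V,E)\;|\;ji=1\},
\]
and $\widehat G$ acts on this variety through the same group of transformations as $\GL(E)\times\GL(V)$. We take for $c$ the inverse transpose, which acts by $(i,j)\mapsto(j^t,i^t)$.

The quadratic form $\tr(ji)$ identifies the cotangent bundle with the tangent bundle
\[
\{(i,j,i',j')\;|\;ji=1,\ j'i+ji'=0\}.
\]
The moment map of $\GL(V)$ becomes $ij'-i'j$. Given two such quadruples, form the linear maps
\[
a=(i_1,i_1',i_2,i_2')\colon E^4\to V,\qquad b=(j_1',-j_1,j_2',-j_2)\colon V\to E^4 .
\]
The moment map for the diagonal action of $\GL(V)$ is then $ab$.

Let $R_n$ be the algebra of $\GL(V)$-invariant functions on the scheme of all pairs $(a,b)$ with $ab=0$. By the first fundamental theorem, it is generated by the entries of the $8\times8$ matrix $y=ba$. These satisfy $y^2=0$ and $\tr y=0$.

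In characteristic zero, these equations generate the ideal of the variety of square-zero matrices (\cite{St,We}). Every such matrix has rank at most $4$, and the general one has the form $ba$ with $ab=0$ and $n=4$. Hence $R_4$ is the coordinate ring of this variety, and there is a surjection $R_4\to R_n$ sending $y$ to $y$.

The algebra $\mathcal A(\widehat G,\widehat H)$ is obtained from $R_n$ in two steps. One imposes the equations of the two tangent bundles and the vanishing of the moment map of $\GL(E)$, and then one takes $\GL(E)$-invariants. These equations, the action of $\GL(E)$ and the action of $\iota$ are expressed in terms of $y$ by formulas independent of $n$. So the algebra for $n$ is an $\iota$-equivariant quotient of the algebra for $n=4$, on which $\iota$ is trivial.

\subsection{Two spheres}
In cases 5 and 6 the group $H$ is semisimple, and we take $c=1$. The variety $X$ is the sphere $x\cdot x=1$ in an orthogonal $G$-module, and
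\[
T^*X=\{(x,\xi)\;|\;x\cdot x=1,\ x\cdot\xi=0\}.
\]
The function $q=\xi\cdot\xi$ comes from $\C[\g^*]^G$. Indeed, the space of $G$-invariant fiberwise quadratic functions has dimension $1$ in case 6 and $2$ in case 5, and the Casimir elements of the simple factors of $G$ give independent elements of it. Up to a constant, $\{q,-\}$ is the derivation $x\mapsto\xi$, $\xi\mapsto-qx$.

Let $e\in X$ be the point fixed by $H$, and put $t=x\cdot e$ and $\tau=\xi\cdot e$. Then $\tau$ is proportional to $\{q,t\}$. Let $\mathcal A_0\subseteq\mathcal A(G,H)$ be the subalgebra of Lemma~\ref{lemma:fixed}; it contains $t$, $\tau$ and $q$. We show that $\mathcal A_0=\mathcal A(G,H)$.

In case 6, the $\mathsf G_2$-invariants of two vectors of $e^\perp=\C^7$ are generated by their scalar products (\cite{Sc}). So $\C[T^*X]^H$ is generated by $t$, $\tau$ and $q$.

In case 5, we have the decomposition of $H$-modules
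\[
\C^2\otimes\C^{2n}=\C e\oplus\mathfrak{sl}_2\oplus(\C^2\otimes\C^{2n-2}).
\]
Accordingly we write $x=(t,y,w)$ and $\xi=(\tau,\eta,v)$. The $\Sp_{2n-2}$-invariants of $(w,v)$ are generated by the six symplectic products of four vectors. Their span has as basis $w\cdot w$, $w\cdot v$, $v\cdot v$, and the three components of the moment map of $\SL_2$ at $(w,v)$.

Modulo the moment map of $H$, the last three are multiples of the components of $[y,\eta]$. The $\SL_2$-invariants of $(y,\eta)$ are generated by scalar products. Therefore $\mathcal A(G,H)$ is generated by
\[
t,\quad\tau,\quad y\cdot y,\quad y\cdot\eta,\quad\eta\cdot\eta,\quad w\cdot w,\quad w\cdot v,\quad v\cdot v .
\]
The functions $y\cdot y$ and $w\cdot w$ belong to $\C[X]^H\subseteq\mathcal A_0$. Applying $\{q,-\}$ to them once gives multiples of $y\cdot\eta$ and $w\cdot v$. Applying it again gives multiples of $\eta\cdot\eta-q\,y\cdot y$ and $v\cdot v-q\,w\cdot w$. So all generators lie in $\mathcal A_0$, and Proposition~\ref{prop:yes} is proved.

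\section{From the spherical system to multiplicity two}\label{s:two}

\subsection{Degenerate principal series}\label{s:series}
In this section $(G,H)$ is as in \S\ref{s:list}. Let $P=P_I$. For $\lambda$ in the complexified character group of $P$, let $\mathcal I(\lambda)$ be the space of smooth functions $F$ on $G$ such that
\[
F(p^{-1}g)=|\lambda(p)|\,F(g)\qquad(p\in P).
\]
The group $G$ acts by right translations. The space $\mathcal I(-2\rho^I)$ consists of the densities on $P\backslash G$. So an $H$-invariant generalized function with the equivariance of $\mathcal I(\lambda)$ is the same as an element of $\Hom_H(\mathcal I(-\lambda-2\rho^I),\C)$. We call it an {\em invariant of weight $\lambda$}.

For real $\nu$, the invariants of weight $-\rho^I+i\nu$ are functionals on the unitarizable representation
\[
\pi_\nu=\mathcal I(-\rho^I-i\nu).
\]
Call $\nu$ {\em regular} if it is orthogonal to no root of the unipotent radical of $P$. In this case $\pi_\nu$ is irreducible, by the reduction to real infinitesimal character (see \cite[\S XVI.4]{Kna}).

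Since $\C[G]$ is factorial, the preimage in $G$ of a color $D$ has an equation $f_D$. It is an eigenvector for $B\times H$, and we denote its $B$-weight by $\omega_D$. We have $\langle\omega_D,\alpha^\vee\rangle\geq0$, with strict inequality exactly when $\alpha$ moves $D$.

\subsection{A combinatorial obstruction}

\begin{proposition}\label{prop:obstruction}
Suppose that no spherical root is proportional to the sum of two orthogonal simple roots. Let $I\subset S$ be such that:
\begin{enumerate}
\item $I$ strictly contains $S^p$;
\item no spherical root has support contained in $I$;
\item $\rho^I\in\Q\Sigma$.
\end{enumerate}
Then for $\nu=\rho^I$ the representation $\pi_\nu$ is irreducible and unitarizable, and $\dim\Hom_H(\pi_\nu,\C)\geq2$.
\end{proposition}

\begin{proof}
The first assertion holds because $\rho^I$ is regular.

Let $D_1,\ldots,D_k$ be the colors moved by no element of $I$, and put $f=f_{D_1}\cdots f_{D_k}$. By (F1), a color moved by an element of $I$ is moved by no other simple root. Hence each root in $S\setminus I$ moves some $D_j$, and $f$ is a section of an ample line bundle on $P\backslash G$. So the $H$-stable open set $\Omega=\{f\neq0\}\subset P\backslash G$ is affine.

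\smallskip\noindent
{\em Step 1.} We claim that $H$ is not transitive on $\Omega$. Otherwise its stabilizers are reductive, by Matsushima's criterion. Then the open $P$-orbit of $X$ is $P/L_0$, with $L_0$ a reductive subgroup of a Levi subgroup $L$ of $P$.

The field $\C(L/L_0)$ is the field of invariants in $\C(X)$ of the unipotent radical of $P$. So $L/L_0$ is spherical with weight lattice $\Lambda$, and $G$-invariant valuations of $X$ restrict to $L$-invariant valuations of $L/L_0$. Each spherical root of $L/L_0$ is therefore a non-negative combination of elements of $\Sigma$. Its support lies in $I$, so by (2) no such root exists.

By (F2), the reductive group $L_0$ contains a maximal unipotent subgroup of $L$, hence the derived group of $L$. Thus $B$ is transitive on $P/L_0$. This means that $I\subseteq S^p$, against (1).

\smallskip\noindent
{\em Step 2.} By (3), there is a $B$-eigenvector $\varphi\in\C(X)$ of weight $d\rho^I$, for some integer $d>0$. By (F1), it has neither zeros nor poles along the colors moved by $I$. So up to a scalar it is a Laurent monomial in the $f_{D_j}$. For $z\in\C$, the function $|\varphi|^{z/d}$ is then an invariant of weight $z\rho^I$ on $\Omega$.

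Let $Y$ be a closed $H$-orbit of $\Omega$. By Step 1 it has positive codimension. It is affine, so it has a reductive stabilizer and an $H$-invariant measure $\delta_Y$. The latter is an invariant of weight $-2\rho^I$ on $\Omega$. For $s\in\C$, define generalized functions on $\Omega$ by
\[
T_1(s)=|f|^s\,|\varphi|^{(i-1)/d},\qquad T_2(s)=|f|^s\,|\varphi|^{(i+1)/d}\,\delta_Y .
\]
They transform under $P\times H$ by the same character. This character depends holomorphically on $s$, and for $s=0$ it is that of an invariant of weight $-\rho^I+i\rho^I$.

\smallskip\noindent
{\em Step 3.} If $\mathrm{Re}\,s$ is large, both families extend by zero to $P\backslash G$ as measures. Applying resolution of singularities to $P\backslash G$ and to the closure of $Y$, one sees that they continue meromorphically to all $s$ (\cite{At}). The equivariance is preserved.

Let $\mathcal O$ be the ring of germs of holomorphic functions at $s=0$. Consider the combinations of $T_1$ and $T_2$ with meromorphic coefficients that are holomorphic at $0$ as families of generalized functions on $P\backslash G$. On $\Omega$ the families $T_1$ and $T_2$ are holomorphic, with linearly independent values at $0$. So these combinations form a submodule $M$ of $\mathcal OT_1\oplus\mathcal OT_2$, which is free of rank $2$.

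An element of $M$ vanishing at $0$ lies in $sM$. Hence the values at $0$ of a basis of $M$ are two independent invariants of weight $-\rho^I+i\rho^I$.
\end{proof}

\subsection{Cases 7--16}\label{s:cases}
We check the hypotheses of Proposition~\ref{prop:obstruction} on the spherical systems of \cite{BP15}. In cases 7--16, every spherical root has connected support. The other data are in Table~\ref{t:data}, where $I=S^p\cup J$. In cases 13--16 we only list the parts of $S^p$ and $\Sigma$ belonging to the first factor $\Sp_{2m}$, and we put
\[
\gamma_k=\alpha_k+2\alpha_{k+1}+\cdots+2\alpha_{m-1}+\alpha_m .
\]

\begin{table}[ht]
\caption{The sets $I=S^p\cup J$}\label{t:data}
\small
\begin{tabular}{llll}
case & $\Sigma$ & $S^p$ & $J$\\ \hline
7 & $\alpha_k+\alpha_{k+1}$ $(1\leq k<2n)$ & $\emptyset$ & $\alpha_1,\alpha_{2n}$\\
8 & $\alpha_k+\alpha_{k+1}$ $(1\leq k<n)$, $\alpha_n$ & $\emptyset$ & $\alpha_1$\\
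9 & $\alpha_1+\alpha_2+\alpha_3$, $\alpha_1+\alpha_2+\alpha_4$, $\alpha_2+\alpha_3+\alpha_4$ & $\alpha_2$ & $\alpha_1$\\
10 & $\alpha_1+\alpha_2+\alpha_3+\alpha_4$, $\alpha_2+2\alpha_3+3\alpha_4$ & $\alpha_2,\alpha_3$ & $\alpha_1$\\
11 & $\alpha_1$, $\alpha_2+\alpha_3+\alpha_4$, $\alpha_2+\alpha_3+\alpha_5$, $\alpha_3+\alpha_4+\alpha_5$ & $\alpha_3$ & $\alpha_4$\\
12--15 & $\alpha_1$, $\gamma_1$ & $\alpha_3,\ldots,\alpha_m$ & $\alpha_2$\\
16 & $\alpha_1$, $\alpha_2$, $\alpha_3$, $\gamma_3$ & $\alpha_5,\ldots,\alpha_m$ & $\alpha_4$
\end{tabular}
\end{table}

Conditions (1) and (2) can be read off the table. We verify condition (3).

In case 7, the space $\Q\Sigma$ consists of the $\sum c_k\alpha_k$ with $\sum(-1)^kc_k=0$. It contains $\rho^I$, whose coefficients satisfy $c_k=c_{2n+1-k}$.

In cases 8--12 we have $|\Sigma|=|S\setminus S^p|$. So $\Q\Sigma$ contains all weights orthogonal to $S^p$.

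In cases 13--16, the same count shows that $\Q\Sigma$ contains all weights of the first factor that are orthogonal to $S^p$. One of them is $\rho^I-\rho^{S^p}$, and $\rho^{S^p}\in\Q\Sigma$ by \S\ref{s:sph}.

\subsection{Case 17}\label{s:17}
Here we distinguish two functionals by their eigenvalues under $U(\g)^H$.

Take $I=S^p$, which consists of all simple roots except the first two of each factor. Write the characters of $P=P_I$ as $(x_1,x_2;y_1,y_2)$, in the first two standard coordinates of each factor. The spherical roots are
\[
(1,-1;1,-1),\qquad(1,1;0,0),\qquad(0,0;1,1).
\]
So $\C\Lambda$ is the hyperplane $x_1-x_2=y_1-y_2$. The group $W_X$ acts on it by changing the signs of the coordinates $x_1-x_2$, $x_1+x_2$ and $y_1+y_2$.

Since $H$ is semisimple, the functions $f_D$ are $H$-invariant, and their weights form a basis of $\Lambda$. Let $\nu\in\R\Lambda$, and write $-\rho^I+i\nu=\sum s_D\omega_D$. The family $\prod_D|f_D|^{s_D+s}$ continues meromorphically in $s$. Its leading Laurent coefficient at $s=0$ is a non-zero invariant
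\[
\ell_\nu\in\Hom_H(\pi_\nu,\C).
\]

An element $u\in U(\g)^H$ acts on $G$ as a holomorphic left-invariant differential operator. By (F5) it multiplies $\prod f_D^{n_D}$ by $\gamma_u(\sum n_D\omega_D+\rho^I)$, for all non-negative integers $n_D$. After division by $\prod f_D^{n_D}$ this identity is polynomial in the exponents. It therefore holds for $\prod|f_D|^{n_D}$ with complex exponents of large real part, and by continuation $\ell_\nu$ is an eigenvector of $u$ with eigenvalue $\gamma_u(i\nu)$.

Now take $\nu=(2,1;2,1)$ and $\nu'=(2,-1;2,-1)$. Both are regular, so $\pi_\nu$ and $\pi_{\nu'}$ are irreducible. They have non-zero $K$-fixed vectors and the same infinitesimal character, hence they are isomorphic. But $x_1-x_2$ equals $1$ on $\nu$ and $3$ on $\nu'$, so these points are not $W_X$-conjugate. By (F5), the functionals $\ell_\nu$ and $\ell_{\nu'}$ have different eigenvalues, and $\dim\Hom_H(\pi_\nu,\C)\geq2$.

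\section{The exceptional wavefront pair}\label{s:G2}

\subsection{Triality}
Let $\Gamma\cong S_3$ be a group of automorphisms of $\Spin_8$ with fixed subgroup $\mathsf G_2$. Choose a $\Gamma$-stable maximal compact subgroup of $\Spin_8$. We recall some known properties of the minimal representation $\Pi$ of the complex group $\Spin_8$.
\begin{itemize}
\item[(M1)] It is unitarizable. Its Harish-Chandra bimodule is the quotient of $U(\mathfrak{so}_8)$ by the Joseph ideal. The associated graded algebra is $\C[\overline{O}_{\min}]$, where $O_{\min}$ is the minimal nilpotent orbit (see \cite{Vo,BK}). In particular $\Gamma$ acts on $\Pi$, commuting with $\mathsf G_2$.
\item[(M2)] It embeds in the degenerate principal series $\mathcal I(-2\omega_1)$ on the quadric in $\mathbb P(\C^8)$. Indeed, the spherical vector of this series is killed by the conformal Laplacian, and the Joseph ideal annihilates the kernel of that operator (see \cite{Ea}).
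\item[(M3)] (\cite{BK}) The projection $\mathfrak{so}_8\to\g_2$ restricts to a finite map from $\overline{O}_{\min}$ onto the closure of the subregular nilpotent orbit $O$ of $\mathsf G_2$. The preimage of $O$ is a single $\mathsf G_2$-orbit, and it is a Galois covering of $O$ with group $\Gamma$.
\end{itemize}
Let $\varrho$ be the two-dimensional irreducible representation of $\Gamma$, and put
\[
\pi=\Hom_\Gamma(\varrho,\Pi).
\]
Restrictions of minimal representations along such coverings are studied in \cite{Hu}. We include a proof of the case we need.

\begin{lemma}
The representation $\pi$ of $\mathsf G_2$ is irreducible and unitarizable.
\end{lemma}

\begin{proof}
By (M1) and (M3), the module $\gr\pi_K=\Hom_\Gamma(\varrho,\C[\overline{O}_{\min}])$ is finitely generated and torsion-free over $\C[\overline O]$. So $\pi$ is admissible, of finite length and unitarizable. Hence it is a direct sum of irreducible representations.

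The stabilizer of a point of $O$ acts on the fiber of $\gr\pi_K$ through $S_3$, and irreducibly. So every non-zero equivariant submodule of $\gr\pi_K$ has full rank on $O$. This applies to $\gr M$, for each non-zero submodule $M\subseteq\pi_K$ with the induced filtration. The rank on $O$ is independent of the good filtration and additive in exact sequences. Therefore $\pi_K$ is not a direct sum of two non-zero submodules.
\end{proof}

\begin{proposition}\label{prop:G2}
We have $\dim\Hom_{\SL_3}(\pi,\C)\geq2$.
\end{proposition}

\begin{proof}
The connected centralizer $A$ of $\SL_3$ in $\Spin_8$ is a torus of dimension $2$, stable under $\Gamma$. An element of order $3$ of $\Gamma$ fixes no non-zero vector of $\mathrm{Lie}\,A$, because $\mathfrak{sl}_3$ has trivial centralizer in $\g_2$. So it acts on the character lattice of $A$ as a rotation of order $3$.

The vectors of $\C^8$ fixed by $\SL_3$ form a plane with an orthonormal basis $e_0,e_1$, where $e_0$ is fixed by $\mathsf G_2$. The torus $A$ acts on the isotropic vectors $e_0\pm ie_1$ by non-trivial characters $\pm\varepsilon$. The reflection in $e_0$ induces an element of $\Gamma$, which sends $\varepsilon$ to $-\varepsilon$. Hence the $\Gamma$-orbit of $\varepsilon$ has six elements.

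By (M2), evaluation at $e_0+ie_1$ is a continuous functional $\ell$ on $\Pi$. It is non-zero since $\Spin_8$ is transitive on the quadric. It is $\SL_3$-invariant, and it is an eigenvector of $A$ whose character is a non-zero power of $|\varepsilon|$.

The six translates of $\ell$ under $\Gamma$ are $\SL_3$-invariant and have distinct $A$-characters, so they are independent. Thus $\Hom_{\SL_3}(\Pi,\C)$ contains the regular representation of $\Gamma$, in which $\varrho$ occurs twice.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{s:proof}
An irreducible Harish-Chandra module of a product of groups is a tensor product of irreducible modules, and the numbers $m(\pi,\chi)$ multiply. So (5) implies (2), by Proposition~\ref{prop:yes}. Clearly (2) implies (1). Applying (1) to the simple algebraic $G$-modules shows that $H$ is spherical (\cite{VK}), so (1) implies (3).

Assume (3). Then $(G,H)$ is a product of pairs from Tables~\ref{t:yes} and~\ref{t:no}. By \S\ref{s:cases}, \S\ref{s:17} and Proposition~\ref{prop:G2}, each pair of Table~\ref{t:no} has an irreducible unitarizable representation with two independent invariant functionals. If such a pair were a factor, we could extend this representation trivially to the other factors and contradict (3). Hence (5) holds.

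Finally, by the list in \cite{BP15}, the wavefront spherical systems among cases 1--18 are those of cases 1--6 and 18. So (4) and (5) are equivalent.\qed

\end{document}
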